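\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title{On the Hausdorff dimension of perpetually bouncing universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Page's conjecture that the perpetually bouncing solutions of the
closed Friedmann model with a massive scalar field form a set of positive
Hausdorff dimension. In the two-dimensional space of bounces the dimension
is at least $1$, and at least $3/2$ if only the future is prescribed. The
same bounds hold for a large class of slow-roll potentials, and separately
for solutions with bounded, oscillating and growing cycles.
\end{abstract}

\section{Introduction and the statement of main results}

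The picture of a closed universe that expands and contracts forever goes back
to Friedmann and Tolman~\cite{T}. With ordinary matter it is not a solution of
Einstein's equations, because every contraction ends in a singularity. A
massive scalar field changes this. Parker and Fulling~\cite{PF} and
Starobinskii~\cite{S} observed that such a field can halt the contraction,
provided its phase is finely tuned. Hawking~\cite{H} argued that the tuning can
repeat itself, which gives a countable family of periodic solutions. In 1984
Page~\cite{P} gave evidence for an uncountable set of aperiodic solutions that
never become singular, and conjectured a positive answer to the following
question.

\begin{center}
{\it Do the perpetually bouncing universes form a set\\ of positive Hausdorff
dimension?}
\end{center}

In this paper we prove the conjecture, with an explicit bound that does not
depend on the mass or on the details of the potential.

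Consider the metric $-dt^2+a(t)^2g_{S^3}$ and a homogeneous scalar field
$\phi(t)$ with potential $V/2$. Put $H=\dot a/a$ and $\psi=\dot\phi$. In units
where $4\pi G/3=1$, the Einstein--scalar field equations are
\begin{equation}\label{e.main}
 \dot\phi=\psi,\qquad \dot\psi=-3H\psi-\tfrac12V'(\phi),\qquad
 \dot H=V(\phi)-2\psi^2-H^2 .
\end{equation}
The phase space is the region $H^2<\psi^2+V(\phi)$ of $\mathbb R^3$, and the
radius is recovered from $a^{-2}=\psi^2+V-H^2$.

A {\it bounce} is a point of the surface
\[
 \Sigma=\{H=0,\ \dot H>0,\ |\phi|\ge1\}.
\]
The condition $|\phi|\ge1$ discards the shallow local minima of $a$ that the
oscillating field may produce near maximal expansion. A solution is
{\it perpetual in the future} if its bounces at positive times form a sequence
$t_j\to+\infty$. Let $R_j$ be the maximum of $a$ on the cycle $[t_j,t_{j+1}]$.
As with Chazy's final motions in the three-body problem, these solutions fall
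into classes:
\begin{itemize}
\item $B^+$ (bounded): $\sup R_j<\infty$;
\item $OS^+$ (oscillatory): $\limsup R_j=\infty$ and $\liminf R_j<\infty$;
\item $T^+$ (growing, or of Tolman type): $R_j\to\infty$.
\end{itemize}
The classes $B^-,OS^-,T^-$ refer to the past. We regard all of them as sets of
initial conditions in $\Sigma$.

\paragraph{Relation to earlier work.}
The description of one cycle as an inflationary stage followed by a dust-like
stage is due to Starobinskii~\cite{S}; see also~\cite{BGKZ}. Cornish and
Shellard~\cite{CS} and Kamenshchik, Khalatnikov, Savchenko and
Toporensky~\cite{KKST} studied the fractal set and its topological entropy by
numerical and heuristic methods. On the rigorous side, Rendall~\cite{R}
analyzed the dust-like stage in the spatially flat model, and Maciejewski,
Przybylska, Stachowiak and Szyd{\l}owski~\cite{MPSS} obtained meromorphic
non-integrability results for Friedmann models with scalar fields. We know of no
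earlier proof that an aperiodic perpetual solution exists for the massive field.

Our method comes from celestial mechanics. The point $\phi=\psi=H=0$ plays the
part of parabolic infinity in the Sitnikov problem, and we code orbits by the
lengths of their passages near it, as Alekseev~\cite{A} and Moser~\cite{Mo} did.
The dimension argument follows Gorodetski and Kaloshin~\cite{GK}. They
bound the dimension of oscillatory motions in restricted three-body problems by
taking horseshoes whose dimensions approach a critical value and inserting rare
prescribed excursions to infinity between long free blocks. Their horseshoes
arise in Newhouse domains, for generic parameters. Our model has no parameter to
vary, so we build the horseshoes directly from large cycles. The
computation for growing cycles is analogous to Good's theorem~\cite{G} that the
continued fractions whose partial quotients tend to infinity have dimension $1/2$.

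\subsection{The massive scalar field}

Rescaling $t$ and $a$ reduces $V=m^2\phi^2$ to the case $m=1$.

\begin{Theorem}[Page's conjecture]\label{t.page}
Let $V=\phi^2$. The initial conditions in $\Sigma$ whose solutions are perpetual
in both time directions form a set of Hausdorff dimension at least $1$. Those
which are perpetual in the future form a set of Hausdorff dimension at least $3/2$.
\end{Theorem}

\subsection{Slow-roll potentials}

Theorem~\ref{t.page} is a special case of a more precise statement. From now on
$V$ is any $C^\infty$ function on $\mathbb R$ such that
\begin{itemize}
\item[(V1)] $V(0)=0$, $V''(0)=2$, and $\phi V'(\phi)>0$ for $\phi\ne0$;
\item[(V2)] $V(-\infty)\ge V(+\infty)$, where either limit may be infinite;
\item[(V3)] $V'/V$, $V''/V$ and $V'V'''/V^2$ tend to zero as $\phi\to+\infty$.
\end{itemize}
The value of $V''(0)$ is a normalization, and (V3) is the usual slow-roll
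condition. Examples are $\phi^2+b\phi^4$ with $b\ge0$, and, for $b>0$, the
Starobinsky potential $b^{-2}(1-e^{-b\phi})^2$ and $b^{-2}\tanh^2(b\phi)$.

\begin{Theorem}\label{t.dim}
For all $X,Y\in\{B,OS,T\}$,
\[
 \dim_H(X^-\cap Y^+)\ge1,\qquad \dim_HY^+\ge\tfrac32,\qquad
 \dim_H(Y^+\cap\{\psi=0\})\ge\tfrac12 .
\]
In the three-dimensional phase space the corresponding invariant sets have
dimensions at least $2$, $5/2$ and $3/2$.
\end{Theorem}

The line $\{\psi=0\}\subset\Sigma$ consists of the time-symmetric bounces. Its
points that lie in $Y^+$ also lie in $Y^-$.

\subsection{Symbolic dynamics}

Given an integer $n_*$, call a sequence of integers $(n_j)$ {\it admissible} if
$n_j\ge n_*$ and $1/2\le n_{j+1}/n_j\le2$ for all $j$.

\begin{Theorem}\label{t.code}
If $n_*$ is large enough, there is a continuous injection
$\mathbf n\mapsto z(\mathbf n)$ from the admissible sequences
$\mathbf n=(n_j)_{j\in\mathbb Z}$ to $\Sigma$ with the following properties.
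\begin{enumerate}
\item[(1)] The solution through $z(\mathbf n)$ is perpetual in both directions,
and its spacetime is causally geodesically complete. Shifting $\mathbf n$
corresponds to passing to the next bounce.
\item[(2)] During the $j$th cycle $\phi$ vanishes exactly $2n_j$ times, and
$R_j=(2+o(1))n_j$ as $n_j\to\infty$.
\item[(3)] The image $\Lambda$ of $z$ has Hausdorff dimension exactly $1$, and so
does each of the nine sets $\Lambda\cap X^-\cap Y^+$.
\end{enumerate}
\end{Theorem}

Constant sequences give periodic solutions of the kind predicted by Hawking.
Restricting to a finite set of symbols gives a horseshoe, so \eqref{e.main} has
compact invariant sets of positive topological entropy.

\begin{Remark}
The upper bound in {\rm(3)} concerns $\Lambda$ only. Perpetual solutions with
small cycles are not covered by our estimates. We do not determine the dimension
of the set of all perpetual solutions, and we do not prove that its measure is zero.
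\end{Remark}

\subsection{Scheme of the proof}

Step 1. We introduce variables adapted to large $\phi$ and to a neighborhood
of the origin. We also choose a section $S$ that marks the moment of maximal
expansion (Section~\ref{s.coord}).

Step 2. We follow a solution from a bounce with large $\phi$ to $S$. We obtain
$C^1$ asymptotics for its size $A$ and its accumulated phase $\Theta$
(Section~\ref{s.passage}).

Step 3. To leading order $A$ and $\Theta$ are proportional, so these asymptotics
do not show how $A$ varies when $\Theta$ is fixed. This small derivative
determines the dimension. We recover it from conservation of area.

Step 4. A full cycle consists of one such passage and the time reversal of
another. Matching the two halves gives a return map in cross form, which expands
by $n^{2+o(1)}$ on a cycle with symbol $n$ (Section~\ref{s.symb}).

Step 5. About $n$ symbols may follow the symbol $n$. Hence there are horseshoes
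whose stable and unstable dimensions tend to $1/2$. Sparse excursions turn their
orbits into oscillatory ones with no loss in the dimension bound
(Section~\ref{s.dim}).

\section{Coordinates}\label{s.coord}

\subsection{Polar coordinates and the section of maximal expansion}

By (V1) the function $w=\operatorname{sgn}(\phi)\sqrt{V(\phi)}$ is smooth, its
derivative $k=w'$ is positive, and $k(0)=1$. Put $w=r\cos\theta$ and
$\psi=-r\sin\theta$. Then $a^{-2}=r^2-H^2$, and \eqref{e.main} becomes
\begin{equation}\label{e.polar}
 \dot r=-3Hr\sin^2\theta,\qquad
 \dot\theta=k-\tfrac32H\sin2\theta,\qquad
 \dot H=r^2(1-3\sin^2\theta)-H^2 .
\end{equation}
At every zero of $\phi$ we have $\dot\theta=1$. Thus the increase of $\theta$
counts these zeros.

The involution $\iota(\phi,\psi,H)=(\phi,-\psi,-H)$ reverses time. The vector
field \eqref{e.main} has divergence $-5H$, so the flow preserves the volume form
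\begin{equation}\label{e.vol}
 a^5\,d\phi\wedge d\psi\wedge dH .
\end{equation}

Near the origin the surface $H=0$ is not transverse to the flow. We use instead
\[
 \widetilde H=H+\tfrac32w\psi=H-\tfrac34r^2\sin2\theta .
\]
Since $|H|<r$ and $k=1+O(r)$,
\begin{equation}\label{e.tildeH}
 \frac{d\widetilde H}{dt}=-\frac{r^2}2-H^2+O(r^3).
\end{equation}
Fix $r_*<1$ so small that $r<r_*$ implies $|\phi|<1$ and $d\widetilde H/dt<0$. The surface
\[
 S=\{\widetilde H=0,\ r<r_*\}
\]
is transverse to the flow. Its coordinates are $A=1/r$ and $\theta\bmod2\pi$,
and $\iota$ acts on it by $(A,\theta)\mapsto(A,-\theta)$.

\subsection{Kepler variables near the origin}

Define $\chi\in(0,\pi)$ and $M>0$ by $H=r\cos\chi$ and $M=a^3r^2$. Then
\[
 a=M\sin^2\chi,\qquad r=\frac1{M\sin^3\chi}.
\]
For a universe of dust, $M$ would be constant and $a(t)$ would be a radial Kepler
motion. From \eqref{e.polar},
\[
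 \dot M=3MH\cos2\theta,\qquad \dot\chi=(3\sin^2\theta-1)/a .
\]
Put
\[
 p=\chi-\sin\chi\cos\chi,\qquad \ell=Mp,\qquad
 \lambda=\log\ell,\qquad \mu=\log M .
\]
The functions $\ell r=p/\sin^3\chi$ and $g=\ell H=p\cos\chi/\sin^3\chi$ are smooth
even functions of $\chi$ on $(-\pi,\pi)$, and $\ell r\ge2/3$. We regard them as
functions of $\sigma=\log p=\lambda-\mu$. The vector field
$\partial_\sigma=(p/2\sin^2\chi)\,\partial_\chi$ is smooth on $[0,3\pi/4]$.
Therefore all their $\sigma$-derivatives are bounded for $\chi\le3\pi/4$.

We work in the domain $\mathcal D=\{\ell\ge\ell_*,\ \chi\le3\pi/4\}$, with
$\ell_*$ large. There $r$ is comparable to $1/\ell$. Write $O_j$ for a function of
$(\lambda,\mu,\theta)$ which, together with each of its partial derivatives, is
$O(e^{-j\lambda})$ on $\mathcal D$. The equations are
\[
 \dot\mu=3e^{-\lambda}g\cos2\theta,\qquad
 \dot\lambda=e^{-\lambda}\bigl(1+3(g-1)\cos2\theta\bigr),\qquad
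 \dot\theta=1+O_1 .
\]
One averaging step,
\[
 \bar\mu=\mu-\tfrac32e^{-\lambda}g\sin2\theta,\qquad
 \bar\lambda=\lambda-\tfrac32e^{-\lambda}(g-1)\sin2\theta,\qquad
 \bar\ell=e^{\bar\lambda},
\]
brings them to the form
\begin{equation}\label{e.avg}
 \frac{d\bar\mu}{d\theta}=O_2,\qquad \frac{d\bar\ell}{d\theta}=1+O_1 .
\end{equation}
The change of variables differs from the identity by $O_1$, so the classes $O_j$
are the same in the barred variables. We take $\ell_*$ so large that, on
$\mathcal D$, we have $r<r_*$ and both $\dot\theta$ and $d\bar\ell/d\theta$ lie in
$[1/2,2]$.

\subsection{Slow-roll variables}

For $\phi\ge1$ put
\[
 \varepsilon=\frac kw=\frac{V'}{2V},\qquad
 \nu=\int_1^\phi\frac{d\phi}{\varepsilon},\qquad
 \alpha=\varepsilon^2+\varepsilon',\qquad \beta=\varepsilon^2 ,
\]
where a prime denotes $d/d\phi$. By (V3), the quantities $\varepsilon$,
$\varepsilon'$ and $\varepsilon\varepsilon''$ tend to zero as $\phi\to+\infty$. In
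particular $\nu\to\infty$. Since $d/d\nu=\varepsilon\,d/d\phi$, the functions
$\alpha$, $\beta$ and their $\nu$-derivatives tend to zero. Moreover,
\begin{equation}\label{e.slow}
 (\log w)_\nu=\beta\to0,\qquad (\log\varepsilon)_\nu=\varepsilon'\to0 .
\end{equation}
Set $c=\psi/k$ and $h=H/w$, and use the time $s$ given by $ds=w\,dt$. Then
$(\log a)_s=h$ and
\begin{equation}\label{e.sr}
 \nu_s=c,\qquad c_s=-3hc-1-\alpha c^2,\qquad
 h_s=1-h^2-\beta(2c^2+hc).
\end{equation}
If $\nu_0$ is large and $|C|\le1$, the point $\nu=\nu_0$, $c=C$, $h=0$ is a bounce.
We use $(\nu_0,C)$ as coordinates on this part of $\Sigma$. In them $\iota$ is the
map $C\mapsto-C$.

\section{The passage from a bounce to maximal expansion}\label{s.passage}

In this section $o(1)$ refers to $\nu_0\to\infty$, uniformly in $|C|\le1$. At the
bounce we take $|\theta|<\pi/2$, and we continue $\theta$ as a real-valued
function along the solution.

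\begin{Proposition}\label{p.pass}
For large $\nu_0$ the solution starting at $(\nu_0,C)$ reaches $S$ with no further
bounce on the way. Let $A$ and $\Theta$ be the values of $1/r$ and $\theta$ at its
first intersection with $S$. They are smooth functions of $(\nu_0,C)$, and
\begin{gather}
 A\to\infty,\qquad \Theta/A\to\pi/2,\label{e.size}\\
 \nabla\log A\to\Bigl(9,\frac{9\pi}4\Bigr),\qquad
 \nabla\log\Theta\to\Bigl(9,\frac{9\pi}4\Bigr),\label{e.grad}\\
 \left|\det\frac{\partial(A,\Theta)}{\partial(\nu_0,C)}\right|
   =(2+o(1))\,\gamma,\qquad \gamma=\frac{\varepsilon^2}{w^2}\Big|_{\nu=\nu_0}.
   \label{e.jac}
\end{gather}
The maximum of $a$ during the passage is $(1+o(1))A$. The time spent in
$\{a\ge1\}$ tends to infinity.
\end{Proposition}

The proof occupies the rest of the section. We write $\delta$ for the derivative
along a tangent vector $(\delta\nu_0,\delta C)$ of length at most one, and put
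\[
 Z=3\,\delta\nu_0+\frac{3\pi}4\,\delta C .
\]

\subsection{The bounce and inflation}

\begin{Lemma}\label{l.infl}
If $\nu_1$ is a large enough constant and $\nu_0$ is large, the solution reaches
$\nu=\nu_1$, and $H>0$ from the bounce until that moment. At $\nu=\nu_1$ we have
$-1/2\le c\le-1/4$ and
\[
 a\to\infty,\qquad \delta c=o(1),\qquad \delta\log a=Z+o(1).
\]
\end{Lemma}

\begin{proof}
Put $Y=\log a+3\nu$, so that $Y_s=h+3c$. At the bounce
$\log a=-\log w-\frac12\log(1+\beta C^2)$. By \eqref{e.slow}, this is $o(\nu_0)$ and
its gradient is $o(1)$.

Fix a large $L$. On $0\le s\le L$ the functions $\nu-\nu_0$, $c$, $h$ and their
first derivatives in $(\nu_0,C)$ converge to those obtained by setting
$\alpha=\beta=0$ in \eqref{e.sr}. That system has the solution
\[
 h=\tanh s,\qquad
 c=\frac{C-\sinh s-\frac13\sinh^3s}{\cosh^3s}.
\]
In particular $h>0$ on $(0,L]$. Since $\int_0^\infty\cosh^{-3}s\,ds=\pi/4$, at
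$s=L$ we have $\delta\nu=O(1)$ and
\begin{equation}\label{e.atL}
 c+\tfrac13,\quad h-1,\quad c_s,\quad h_s,\quad Y_s,\quad
 \delta c,\quad \delta h,\quad \delta Y-Z\ =\ O(e^{-2L})+o(1).
\end{equation}
The constants in the $O$-terms do not depend on $L$.

From here on we use $\tau=-\nu$ as the independent variable. The variation of a
function $f$ at fixed $\tau$ is $\delta f-(f_s/c)\,\delta\nu$. Hence
\eqref{e.atL} also holds for the variations at fixed $\tau$. The equations are
\[
 c_\tau=3h+\frac1c+\alpha c,\qquad
 h_\tau=\frac{h^2-1}c+\beta(2c+h),\qquad Y_\tau=-\frac hc-3 .
\]
For $\alpha=\beta=0$, the point $(c,h)=(-1/3,1)$ is an equilibrium with Jacobian
matrix $\left(\begin{smallmatrix}-9&3\\0&-6\end{smallmatrix}\right)$. Choose a small
square $U$ centered at this point, and then choose $\nu_1$ large. For
$\nu\ge\nu_1$ the vector field points into $U$ along its boundary, and in $U$ the
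symmetric part of the Jacobian matrix is less than $-\mathrm{Id}$.

For large $L$ the solution is in $U$ at $s=L$, so it stays there until
$\nu=\nu_1$. The Euclidean norm of $(\delta c,\delta h)$ decays at least like
$e^{-\tau}$ over an interval whose length tends to infinity. This gives
$\delta c=o(1)$ at the end. The total change of $\delta Y$ is bounded by a constant
times the integral of that norm, which is $O(e^{-2L})+o(1)$. At fixed $\nu$ we have
$\delta Y=\delta\log a$, and $L$ is arbitrary. Thus $\delta\log a=Z+o(1)$.

Finally, $(\log a)_\tau=-h/c\ge1$ in $U$. Hence $\log a\ge\nu_0-o(\nu_0)$ at the end.
\end{proof}

\subsection{The end of inflation}

\begin{Lemma}\label{l.end}
For each small $r_0>0$ there is $t_*>0$ with the following property. For large
$\nu_0$, the solution has $H>0$ and does not meet $S$ for a further time $t_*$ after
it reaches $\nu=\nu_1$. At the end of this time $\theta$ and $\ell$ are bounded
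independently of $\nu_0$, and
\begin{gather*}
 \ell\ge\frac1{2r_0},\qquad \chi\to0,\qquad M\to\infty,\\
 \delta\theta=o(1),\qquad \delta\lambda=o(1),\qquad \delta\mu=3Z+o(1).
\end{gather*}
\end{Lemma}

\begin{proof}
While $H>0$, we may use $(\phi,\psi,\log a)$ as coordinates, with
$H=(r^2-a^{-2})^{1/2}$. Dropping $a^{-2}$ gives the spatially flat system, which
has $H=r$ and $\dot r=-3\psi^2$.

At $\nu=\nu_1$ we have $r=w(1+\beta c^2)^{1/2}\le we^{\beta/8}$. For large $\nu_1$,
\eqref{e.slow} shows that $w$ grows at least by the factor $e^{\beta(\nu_1)/2}$ on
$[\nu_1,\nu_1+1]$. So $r^2$ is bounded by a constant smaller than $V(+\infty)$. By
(V2), the corresponding sublevel set of $\psi^2+V$ is compact. The only invariant
subset of $\{\psi=0\}$ is the origin, so by LaSalle's principle the flat solutions
tend to the origin. Their initial data lie in a compact set and $r$ is monotone.
Hence there is one time $t_*$ at which all of them have $r<r_0$. On $[0,t_*]$
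they stay a positive distance away from the origin.

By Lemma~\ref{l.infl}, the term $a^{-2}$ and its variation tend to zero. On this
fixed interval the true solution is therefore $C^1$-close to a flat one. It has
$H=(1+o(1))r$, so $\widetilde H>0$ whenever $r<r_*$. Its initial variations of
$\phi$ and $\psi$ are $o(1)$, so at the end
\[
 \delta r=o(1),\qquad \delta\theta=o(1),\qquad \delta\log a=Z+o(1).
\]
The remaining assertions follow from the identities $\mu=3\log a+2\log r$,
$\sin\chi=1/(ar)$ and $\ell r=p/\sin^3\chi=\frac23+O(\chi^2)$.
\end{proof}

\subsection{Dynamics near the origin}

Start from the end point of Lemma~\ref{l.end}, and let $\ell_0$ be the value of
$\ell$ there. For small $r_0$ this point lies in $\mathcal D$. By \eqref{e.avg},
as long as the solution stays in $\mathcal D$, the variable $\bar\ell$ increases,
$\bar\mu$ changes by $O(r_0)$, and
\[
 \bar\ell=\theta+O(\log\bar\ell)+O_{r_0}(1).
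\]
Since $p=\ell/M$, the solution eventually reaches $\chi=3\pi/4$, where
$\widetilde H<0$. Initially $\widetilde H>0$. By \eqref{e.tildeH}, the solution
crosses $S$ exactly once in between, and it does so transversally. It has no bounce
in $\mathcal D$, because $|\phi|<1$ there.

At the crossing $\cos\chi=O(r)$. Hence $M=(1+o(1))A$ and $\ell=(\pi/2+o(1))M$,
which proves \eqref{e.size}. Before this stage $a$ is increasing. During this
stage $1\le a\le M\le(1+O(r_0))A$, and at its end $a=(1+o(1))A$. Since $r_0$ is
arbitrary and $\dot\theta\le2$, the last two assertions of
Proposition~\ref{p.pass} follow.

We now estimate variations at fixed $\theta$. Passing to these from the variations
in Lemma~\ref{l.end} costs $o(1)$, because $\delta\theta=o(1)$. Put
$u=\delta\bar\mu$, $v=\delta\bar\ell$ and $W=|u|+|v|/\bar\ell$. Initially $W=O(1)$ and
$u=3Z+O(r_0)+o(1)$. Differentiating \eqref{e.avg} gives
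\[
 |u_\theta|\le K\bar\ell^{-2}W,\qquad |v_\theta|\le K\bar\ell^{-1}W ,
\]
with $K$ independent of $r_0$. Since $\bar\ell$ increases,
$W_\theta\le2K\bar\ell^{-2}W$. Also $\int\bar\ell^{-2}d\theta=O(r_0)$. So $W$ stays
bounded, $u$ changes by $O(r_0)$, and $v=O(\ell_0+\log\bar\ell)$. At the crossing,
therefore,
\begin{equation}\label{e.endvar}
 \delta\mu=u+o(1)=3Z+O(r_0)+o(1),\qquad \delta\lambda=o(1).
\end{equation}

Recall that $H=e^{-\lambda}g(\lambda-\mu)$. At $\chi=\pi/2$ we have $g=0$,
$p=\pi/2$ and $dg/d\sigma=-p^2/2$. Thus, at the crossing and at fixed $\theta$,
\[
 \delta\widetilde H=\delta H+O(r^2)=\frac{\pi}{4M}\bigl(\delta\mu+o(1)\bigr).
\]
By \eqref{e.tildeH}, $d\widetilde H/d\theta=-(1+o(1))/(2M^2)$. The implicit function
theorem gives $\delta\Theta=\frac\pi2M(\delta\mu+o(1))$, that is,
\[
 \delta\log\Theta=3Z+O(r_0)+o(1).
\]
The total variation of $\bar\mu$ at the crossing point is
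$u+\bar\mu_\theta\,\delta\Theta=u+O(1/A)$. On $S$ the function $\bar\mu-\log A$ and
its derivatives in $(\log A,\theta)$ are $O(A^{-2})$. Hence
\[
 \delta\log A=u+O(1/A)=3Z+O(r_0)+o(1).
\]
The functions $A$ and $\Theta$ do not depend on $r_0$. Letting $r_0\to0$ proves
\eqref{e.grad}.

\subsection{The Jacobian}

The map from $\Sigma$ to $S$ preserves the flux of the volume form \eqref{e.vol}. On
$\Sigma$ the flux is $a^5\dot H\,|d\phi\,d\psi|$. There $a=(1+o(1))/w$,
$\dot H=(1+o(1))w^2$ and $|d\phi\,d\psi|=\varepsilon k\,|d\nu_0\,dC|$. So the flux is
\[
 (1+o(1))\,\gamma\,|d\nu_0\,dC| .
\]
On $S$ the flux is $a^5|d\widetilde H/dt|\,|d\phi\,d\psi|$. There $a=(1+o(1))/r$ and
$|d\phi\,d\psi|=k^{-1}r\,|dr\,d\theta|$. By \eqref{e.tildeH}, the flux is
\[
 \bigl(\tfrac12+o(1)\bigr)\,|dA\,d\theta| .
\]
Comparing the two expressions gives \eqref{e.jac}. This completes the proof of
Proposition~\ref{p.pass}. \qed

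\section{Symbolic dynamics}\label{s.symb}

\subsection{The return map in cross form}

We label a bounce by the phases accumulated in its past and in its future:
\[
 x=\Theta(\nu_0,-C),\qquad y=\Theta(\nu_0,C).
\]
By \eqref{e.grad}, the Jacobian matrix of $(\log x,\log y)$ tends to
$\left(\begin{smallmatrix}9&-9\pi/4\\9&9\pi/4\end{smallmatrix}\right)$. So $(x,y)$
are smooth coordinates on the convex strip $\{\nu_0\ge\nu_*,\ |C|\le1\}$ if $\nu_*$
is large. In these coordinates $\iota(x,y)=(y,x)$.

Each large level set of $xy$ is a graph over $C\in[-1,1]$. Along it $\log(y/x)$
vanishes at $C=0$ and has derivative $9\pi/2+o(1)$. Hence, for large $x_*$, the
coordinates cover the region
\[
 Q=\{x,y\ge x_*,\quad 1/4\le y/x\le4\}.
\]

Write $A=F(x,y)$ on $Q$. The Jacobian determinant of $(A,\Theta)$ with respect to
$(x,y)$ is $F_x$. Therefore \eqref{e.jac} gives
\[
 |F_x|=\Bigl(\frac4{81\pi}+o(1)\Bigr)\frac{\gamma}{xy}.
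\]
Here $\gamma\to0$. By \eqref{e.slow}, $\log\gamma=o(\nu_0)$, and by \eqref{e.grad},
$\log y=(9+o(1))\nu_0$. Consequently, as $y\to\infty$ in $Q$,
\begin{equation}\label{e.F}
 |F_x|=y^{-2-o(1)},\qquad y^2F_x\to0,\qquad F_y\to2/\pi .
\end{equation}
The last limit follows from \eqref{e.size} on comparing the $\nu_0$-derivatives of
$\log A$ and $\log y$.

The forward orbit of a bounce $(x,y)$ first meets $S$ at $A=F(x,y)$, $\theta=y$. By
reversibility, the backward orbit of a bounce $(x',y')$ first meets $S$ at
$A=F(y',x')$, $\theta=-x'$. Thus $(x',y')$ is the next bounce after $(x,y)$ whenever
\begin{equation}\label{e.match}
 y+x'=2\pi n,\qquad F(x,y)=F(y',x')
\end{equation}
for some integer $n$. During this cycle the angle $\theta$ passes from
$(-\pi/2,\pi/2)$ to $2\pi n+(-\pi/2,\pi/2)$. So $\phi$ has exactly $2n$ zeros.

Let $J_n=[\pi n/2-1,\,2\pi n+1]$.

\begin{Lemma}\label{l.cross}
For all large $n$ and all $x,y'\in J_n$ there is a unique $d=D_n(x,y')\in[-1,1]$ such
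that $y=\pi n+d$ and $x'=\pi n-d$ satisfy \eqref{e.match}. The function $D_n$ is
smooth, and $D_n(y',x)=-D_n(x,y')$. Both of its partial derivatives have absolute
values in $[2\omega_n^-,\,\omega_n^+/2]$, where
\[
 \omega_n^-=n^{-2-o(1)},\qquad \omega_n^+=\frac1{9n^2}.
\]
\end{Lemma}

\begin{proof}
Consider $F(x,\pi n+d)-F(y',\pi n-d)$. All its arguments lie in $Q$. By
\eqref{e.F}, its derivative in $d$ is $4/\pi+o(1)$, and its value at $d=0$ is
$o(1/n)$. So it has a unique zero in $[-1,1]$, and this zero is an interior point.
The symmetry follows from uniqueness. By implicit differentiation, each partial
derivative of $D_n$ is a value of $F_x$ multiplied by $\pm(\pi/4+o(1))$. Now apply
\eqref{e.F} again.
\end{proof}

\subsection{Coding and separation}

Fix $n_*$ so that Lemma~\ref{l.cross} holds for $n\ge n_*$. For an admissible
sequence $\mathbf n$, consider the equations
\begin{equation}\label{e.seq}
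 d_j=D_{n_j}(x_j,y_{j+1}),\qquad
 x_j=\pi n_{j-1}-d_{j-1},\qquad y_j=\pi n_j+d_j .
\end{equation}
If all $|d_j|\le1$, admissibility puts $x_j$ and $y_{j+1}$ in $J_{n_j}$. By
Lemma~\ref{l.cross}, the equations define a contraction of $[-1,1]^{\mathbb Z}$ in
the supremum metric. So they have a unique solution. By \eqref{e.match}, the points
$z_j=(x_j,y_j)$ are the consecutive bounces of one solution of \eqref{e.main}. We
put $z(\mathbf n)=z_0$.

The symmetry of $D_n$ and uniqueness show that the reversed sequence $(n_{-1-j})$
codes the point $\iota z(\mathbf n)$. In particular, a sequence with
$n_{-1-j}=n_j$ codes a point with $\psi=0$.

The same contraction applies to a one-sided admissible sequence $(n_j)_{j\ge0}$
together with a prescribed $x_0\in J_{n_0}$. It gives a point $z_0=(x_0,y_0)$ whose
future cycles have the symbols $n_j$.

We measure distances in the maximum norm of $(x,y)$. These coordinates are smooth,
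so they can be used to compute Hausdorff dimension.

\begin{Lemma}\label{l.sep}
Let $z_0$ and $z_0'$ be coded points, one-sided or two-sided. Suppose that
$n_j=n_j'$ for $0\le j<q$.
\begin{enumerate}
\item[(1)] If $n_q\ne n_q'$, then $\|z_0-z_0'\|\ge\prod_{0\le j<q}\omega^-_{n_j}$.
\item[(2)] If $q\ge1$ and $|x_0-x_0'|\le|y_0-y_0'|$, then
$\|z_0-z_0'\|\le7n_{q-1}\prod_{0\le j<q}\omega^+_{n_j}$.
\end{enumerate}
For two-sided sequences the same statements hold for the past, with $x$ and $y$
exchanged.
\end{Lemma}

\begin{proof}
Put $\Gamma_j=x_j-x_j'$ and $\Delta_j=y_j-y_j'$. For $0\le j<q$, the mean value
theorem on the square $J_{n_j}^2$ gives
\[
 \Delta_j=-\Gamma_{j+1}=b_j\Gamma_j+b_j'\Delta_{j+1},\qquad
 2\omega^-_{n_j}\le|b_j|,|b_j'|\le\tfrac12\omega^+_{n_j}.
\]
Solving for $\Delta_{j+1}$, we get
$\|z_{j+1}-z_{j+1}'\|\le\|z_j-z_j'\|/\omega^-_{n_j}$. If $n_q\neq n_q'$, then
$|\Delta_q|\ge\pi-2>1$. This proves (1).

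If $|\Gamma_j|\le|\Delta_j|$, then $|\Delta_j|\le\omega^+_{n_j}|\Delta_{j+1}|$, and
hence $|\Gamma_{j+1}|\le|\Delta_{j+1}|$. Iterate this inequality, and use
$|\Delta_q|\le|J_{n_{q-1}}|\le7n_{q-1}$. This proves (2). The statements for the
past follow by applying $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.code}, except for part {\rm(3)}]
Lemma~\ref{l.sep} shows that $z$ is injective and continuous. The statement about
the shift follows from uniqueness in \eqref{e.seq}. We counted the zeros of $\phi$
after \eqref{e.match}, and Proposition~\ref{p.pass} gives
$R_j=(2/\pi+o(1))y_j=(2+o(1))n_j$.

For large $n_*$, each cycle spends at least one unit of time in $\{a\ge1\}$. Hence
the times of the bounces tend to $\pm\infty$. An affine parameter along a causal
geodesic is $\int(e+P^2/a^2)^{-1/2}dt$, where $e\in\{0,1\}$ and $P$ is a constant.
This integral diverges in both directions.
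\end{proof}

\section{Sparse excursions and Hausdorff dimension}\label{s.dim}

Since $R_j=(2+o(1))n_j$, a coded point lies in $B^+$, $OS^+$ or $T^+$ exactly when
$(n_j)_{j\ge0}$ is, respectively, bounded, unbounded with finite lower limit, or
convergent to infinity.

\subsection{Lower bounds}

We use the mass distribution principle \cite[Chapter~4]{F}. It states that
$\dim_HE\ge s$ if $E$ carries a probability measure that gives mass $O(\rho^s)$ to
every set of small diameter $\rho$.

Fix a large integer $N$. A {\it schedule} is a sequence
$\mathcal I=(I_j)_{j\ge0}$ of finite nonempty sets of integers such that
$I_0\subset[N,3N/2]$ and every element of $\prod_jI_j$ is admissible. Put
\[
 \kappa(I)=\max_{n\in I}\log\frac1{\omega^-_n},\qquad
 s(\mathcal I)=\liminf_{q\to\infty}
 \frac{\sum_{j\le q}\log\#I_j}{\sum_{j\le q}\kappa(I_j)} .
\]
We say that the future follows $\mathcal I$ if $n_j\in I_j$ for all $j\ge0$, and
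that the past follows $\mathcal I$ if $n_{-1-j}\in I_j$ for all $j\ge0$.

\begin{Lemma}\label{l.mass}
Let $\mathcal I$ and $\mathcal I'$ be schedules.
\begin{enumerate}
\item[(1)] The points $z(\mathbf n)$ whose future follows $\mathcal I$ and whose past
follows $\mathcal I'$ form a set of dimension at least
$s(\mathcal I)+s(\mathcal I')$.
\item[(2)] The one-sided coded points with $x_0\in[\pi N,2\pi N]$ whose future follows
$\mathcal I$ form a set of dimension at least $1+s(\mathcal I)$.
\item[(3)] The points $z(\mathbf n)$ with $n_{-1-j}=n_j\in I_j$ for all $j\ge0$ form a
set of dimension at least $s(\mathcal I)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose the symbols independently and uniformly from the sets of the schedules. In
(2), also choose $x_0$ uniformly. Push this measure forward by the coding.

Put $\rho_q=\exp(-\sum_{j<q}\kappa(I_j))$. Given a set of small diameter $\rho>0$,
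take $q$ with $\rho_{q+1}\le\rho<\rho_q$. By Lemma~\ref{l.sep}(1), all the coded
points under consideration that lie in this set have the same symbols
$n_0,\dots,n_q$. For any $0\le s<s(\mathcal I)$ and small $\rho$, the probability of
this word is
\[
 \prod_{j\le q}(\#I_j)^{-1}\le\rho_{q+1}^{\,s}\le\rho^s .
\]
This proves (3). In (1), the past contributes an independent factor of the same
kind. In (2), the coordinate $x_0$ contributes an independent factor $O(\rho)$.
\end{proof}

\begin{Proposition}\label{p.sched}
For each of the three classes and each large $N$ there is a schedule that produces
only sequences of that class. Its value $s(\mathcal I)$ tends to $1/2$ as
$N\to\infty$.
\end{Proposition}

\begin{proof}
{\it Bounded cycles.} Take every $I_j$ equal to $I=[N,3N/2]\cap\mathbb Z$. The
coded set is a horseshoe, and
\[
 s(\mathcal I)=s_N:=\frac{\log\#I}{\kappa(I)}
 =\frac{(1+o(1))\log N}{(2+o(1))\log N}\longrightarrow\frac12 .
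\]

{\it Oscillating cycles.} We use the sparse excursions of~\cite{GK}. Let the $i$th
excursion be the word
\[
 2N,\ 4N,\ \dots,\ 2^iN,\ \dots,\ 4N,\ 2N .
\]
It can be placed between any two symbols from $I$. Let $K_i$ be the sum of
$\log(1/\omega_n^-)$ over its letters. Having fixed these costs, choose increasing
integers
\[
 N_i\ge i\,(K_1+\dots+K_i).
\]
Start from the previous schedule, and insert the $i$th excursion, as a string of
singletons, after the $N_i$th copy of $I$.

Suppose that an initial segment of the new schedule contains $m$ copies of $I$ and
meets $i\ge1$ excursions. Then $m\ge N_i$. In the definition of $s(\mathcal I)$, the
numerator is $m\log\#I$ and the denominator lies between $m\kappa(I)$ and
$m\kappa(I)+m/i$. Hence $s(\mathcal I)=s_N$. Every resulting sequence is unbounded
and returns to $I$ infinitely often.

{\it Growing cycles.} Take $I_j=[N+j,\,3(N+j)/2]\cap\mathbb Z$. Every choice is
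admissible and tends to infinity. Since $\log\#I_j/\kappa(I_j)\to1/2$, we have
$s(\mathcal I)=1/2$.
\end{proof}

\subsection{The upper bound}

\begin{Proposition}\label{p.upper}
$\dim_H\Lambda\le1$.
\end{Proposition}

\begin{proof}
It suffices to treat the part of $\Lambda$ with given $n_{-1}$ and $n_0$. Fix a small
$\rho>0$. Cut each admissible future at the first $q$ for which
$\prod_{0\le j<q}\omega^+_{n_j}\le\rho$. Let $\mathcal W$ be the resulting set of
words. No word in $\mathcal W$ is a prefix of another. For all $n\ge n_*$,
\[
 \sum_{n/2\le m\le2n}(\omega_m^+)^{1/2}=\sum_{n/2\le m\le2n}\frac1{3m}<1 .
\]
Induction on the length of the words therefore gives
\begin{equation}\label{e.kraft}
 \sum_{\mathcal W}\ \prod_{0\le j<q}(\omega^+_{n_j})^{1/2}\le1 .
\end{equation}

We claim that the last letter of a word in $\mathcal W$ is at most $\rho^{-o(1)}$,
uniformly as $\rho\to0$. Fix an integer $L\ge1$. If $q-1\le L$, then
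$n_{q-1}\le2^Ln_0$. Otherwise each of the $L$ letters preceding $n_{q-1}$ is at
least $2^{-L}n_{q-1}$, and the product of their weights $\omega^+$ exceeds $\rho$.
In this case $n_{q-1}\le2^L\rho^{-1/(2L)}$. Since $L$ is arbitrary, the claim
follows.

Each word in $\mathcal W$ thus has
$\prod\omega^+_{n_j}>\rho\,\omega^+_{n_{q-1}}\ge\rho^{1+o(1)}$. By \eqref{e.kraft},
$\#\mathcal W\le\rho^{-1/2-o(1)}$. Cut the past in the same way. By
Lemma~\ref{l.sep}(2) and its analogue for the past, the points with a given pair of
words form a set of diameter at most $\rho^{1-o(1)}$. We have obtained a cover by
at most $\rho^{-1-o(1)}$ such sets, which proves the bound.
\end{proof}

\subsection{Summing up}

Let $X,Y\in\{B,OS,T\}$. Take a schedule of class $X$ for the past and one of class
$Y$ for the future from Proposition~\ref{p.sched}. Apply Lemma~\ref{l.mass} and let
$N\to\infty$. This gives
\[
 \dim_H(\Lambda\cap X^-\cap Y^+)\ge1,\qquad \dim_HY^+\ge\tfrac32,\qquad
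 \dim_H(Y^+\cap\{\psi=0\})\ge\tfrac12 .
\]
Together with Proposition~\ref{p.upper}, the first inequality proves part (3) of
Theorem~\ref{t.code}.

The flow is transverse to $\Sigma$. In a flow box, multiply each measure of
Lemma~\ref{l.mass} by Lebesgue measure in the time direction. This raises each of the
three lower bounds by one and completes the proof of Theorem~\ref{t.dim}. The
potential $V=\phi^2$ satisfies (V1)--(V3), so Theorem~\ref{t.page} follows. \qed

\begin{Remark}
For $V=\phi^2$ we have $\nu=(\phi^2-1)/2$. A bounce next to a cycle with symbol $n$
therefore has $\phi^2=(2/9+o(1))\log n$ and $a=(1+o(1))/\phi$. It follows that the
solutions in $\Lambda\cap(OS^+\cup T^+)$ satisfy $\liminf a=0$ and
$\limsup a=\infty$ as $t\to+\infty$, although their spacetimes are causally
geodesically complete.
\end{Remark}

\end{document}
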